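# On the continuity of the Fuglede–Kadison determinant over wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fuglede–Kadison determinant is the noncommutative counterpart of the Mahler measure. Boyd proved that the Mahler measure depends continuously on the coefficients of a polynomial of bounded degree, and Lück asked whether the same holds for matrices over other group rings. We answer this question affirmatively for the groups $\mathbb Z^k\wr\mathbb Z$ and find the exact order of the modulus of continuity, which is $1/\log(1/\delta)$. The proof rests on a uniform estimate for Lyapunov exponents of random matrices that may be singular and reducible. As an application, the spectral measure of every matrix over these group rings is shown to give mass $O(\log^{-2}(1/\varepsilon))$ to $(0,\varepsilon]$, which is optimal.

## 1. Introduction

Let $G$ be a discrete group and let $A$ be an $m\times m$ matrix over $\mathbb CG$, acting on $\ell^2(G)^m$. Denote by $\nu_A$ the spectral measure of $(A^*A)^{1/2}$ with respect to the canonical trace; its total mass is $m$. The *regular Fuglede–Kadison determinant* [11] of $A$ is
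$$\Delta(A)=\exp\int_{[0,\infty)}\log x\,d\nu_A(x).$$
In particular, $\Delta(A)=0$ if $A$ is not injective.

For $G=\mathbb Z^k$, this is the Mahler measure of $\det A$. By a theorem of Boyd [5], it is continuous on the space of matrices supported in a fixed finite set $S\subset G$. The same follows for virtually abelian groups [10]. For an arbitrary group, $\Delta$ is upper semicontinuous [17], and Liu proved continuity along the one-parameter families that define the $L^2$-Alexander torsion of 3-manifolds. Lück [20, Question 9.11] asked whether continuity on matrices with fixed support holds for noncommutative groups. It fails for lamplighter groups with finite lamps, so the basic case is that of a torsion-free group. We know of no earlier answer for a torsion-free solvable group of exponential growth.

In this paper we settle the question, in sharp quantitative form, for the torsion-free analogues of the lamplighter groups.

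**Theorem 1.1.** *Let $G=\mathbb Z^k\wr\mathbb Z$, let $S\subset G$ be finite and let $m\ge1$. There is a constant $C$ such that*
$$|\Delta(A)-\Delta(A')|\le \frac{C}{\log(1/\delta)}\tag{1.1}$$
*whenever $A,A'\in(\mathbb CG)^{m\times m}$ are supported in $S$, have norm at most $1$, and satisfy $\|A-A'\|\le\delta\le 1/2$. The right-hand side cannot be replaced by $o(1/\log(1/\delta))$, even for $k=1$ and $m=2$.*

It follows that, for an abelian group $K$, Lück's question has a positive answer for $K\wr\mathbb Z$ if and only if $K$ is torsion-free. We do not settle the question for all torsion-free groups. In particular, the method does not cover $\mathbb Z\wr\mathbb Z^2$ or lattices in Sol.

Determinants over abelian-by-cyclic groups are related to Lyapunov exponents by the work of Deninger [7]. In our case one is led to the exponent
$$\lambda(T)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|T(\omega_1)\cdots T(\omega_n)\|\in[-\infty,\infty),$$
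where the $\omega_j$ are independent and uniformly distributed on the torus $\mathbb T^k$. Let $\mathcal P(d,k,r)$ be the space of $d\times d$ matrix Laurent polynomials on $\mathbb T^k$ with all exponents in $[-r,r]$.

**Theorem 1.2.** *There is a constant $C=C(d,k,r)$ such that*
$$\big|e^{\lambda(T)}-e^{\lambda(T')}\big|\le\frac{C}{\log(1/\delta)}$$
*for all $T,T'\in\mathcal P(d,k,r)$ with $\|T\|_\infty,\|T'\|_\infty\le1$ and $\|T-T'\|_\infty\le\delta\le1/2$.*

Le Page [15] proved Hölder continuity of the exponent under irreducibility and contraction assumptions. Without these assumptions, continuity for compactly supported distributions on $GL_d$ is due to Bocker-Neto and Viana [3] for $d=2$ and to Avila, Eskin and Viana [1] in general. Pointwise moduli of continuity for $d=2$ were obtained by Tall and Viana [23]. These results do not apply here, since $\det T$ may have zeros on the torus or vanish identically.

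Our proof combines two tools. The first is a concentration estimate for the logarithm of a polynomial, obtained by factoring it in one variable at a time. Estimates of Cartan type were used for random operators by Bourgain [4]. The second is a pair of classical multilinear trace identities [21], [22]. Algebraic relations between norms and spectra of products also underlie Bochi's inequalities for the joint spectral radius [2]. Multilinearity is essential for us, because it preserves independence of the factors.

Theorem 1.1 also controls the spectrum near zero. The standard estimates, which go back to Craig and Simon [6] and Lück [18], have the form $\nu_A((0,\varepsilon])=O(1/\log(1/\varepsilon))$. Grabowski [12] showed that the exponent $1$ cannot be increased for general groups. Kotowski and Virág [14] found group ring elements with Dyson's behavior $1/\log^2(1/\varepsilon)$. We show that nothing more singular than this occurs over $\mathbb Z^k\wr\mathbb Z$.

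Section 2 contains notation and the trace identities, and Section 3 the concentration estimate. In Section 4 we obtain a uniform rate of convergence to the Lyapunov exponent, from which Theorem 1.2 is deduced in Section 5. Inequality (1.1) is proved in Section 6 and its sharpness in Section 7. The application to spectral measures is given in the Appendix.

## 2. Notation and preliminary observations

The group $G=\mathbb Z^k\wr\mathbb Z$ is generated by a basis $a_1,\dots,a_k$ of one copy of $\mathbb Z^k$ and by the shift $t$. Equip $(\mathbb T^k)^{\mathbb Z}$ with its Haar measure, and let $\mathbb E$ denote the expectation. For $\omega=(\omega_j)_{j\in\mathbb Z}$, let $G$ act on $\ell^2(\mathbb Z)$ by
$$(a_iu)_j=\omega_{j,i}\,u_j,\qquad (tu)_j=u_{j+1}.$$
By the Fourier transform on the base group, the regular representation is the direct integral of these representations. Thus $A\in(\mathbb CG)^{m\times m}$ becomes a stationary random band matrix $A_\omega$ with $m\times m$ blocks, and its canonical trace is $\mathbb E\operatorname{tr}A_\omega(0,0)$.

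We use the standard properties of $\Delta$; see [11] and [19, Section 3.2]. It is multiplicative, invariant under adjoints, monotone on positive operators, and equal to $1$ on unitaries. On a block triangular matrix it is the product of the determinants of the diagonal blocks. A square matrix $A$ is injective if and only if $A^*$ is.

A Laurent polynomial is said to have *degree at most $r$* if the exponents of each variable lie in $[-r,r]$, where $r\geq1$. If a Laurent polynomial $Q$ with values in a finite-dimensional normed space is not identically zero, then $\log\|Q\|$ is integrable on the torus. For $Q\equiv0$ we put $\mathbb E\log\|Q\|=-\infty$. Matrices carry the operator norm.

For $T\in\mathcal P(d,k,r)$ and an interval of integers $J=[i,j]$, let
$$T_J=T(\omega_i)T(\omega_{i+1})\cdots T(\omega_j).$$
Put $T_n=T_{[1,n]}$, $T_0=I$, and
$$\alpha_n=\mathbb E\log\|T_n\|,\qquad \beta_n=\mathbb E\log|\operatorname{tr}T_n|.$$
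The sequence $\alpha_n$ is subadditive, so $\lambda(T)=\inf_{n\ge1}\alpha_n/n$.

**Remark 2.1.** A product of the matrices $T(\omega_j)$ over any $n$ distinct indices, taken in any order, has the same distribution as $T_n$.

The two identities below are classical; see Procesi [21] and Razmyslov [22]. We recall their derivation.

**Lemma 2.2.** *Let $X_1,X_2,\dots$ be complex $d\times d$ matrices.*

(a) *We have*
$$\sum_{\sigma\in S_{d+1}}\operatorname{sgn}(\sigma)\prod_{(i_1\cdots i_q)}\operatorname{tr}(X_{i_1}\cdots X_{i_q})=0,\tag{2.1}$$
*where the product runs over all cycles of $\sigma$, including fixed points.*

(b) *Let $\kappa=2^d$. The product $X_1\cdots X_\kappa$ is a linear combination, with coefficients depending only on $d$, of expressions*
$$\operatorname{tr}(w_1)\cdots\operatorname{tr}(w_q)\,w_0,\qquad q\ge1.\tag{2.2}$$
*Here $w_1,\dots,w_q$ are nonempty words, $w_0$ is a possibly empty word, and each of $X_1,\dots,X_\kappa$ occurs exactly once in $w_0,\dots,w_q$ taken together.*

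*Proof.* The left-hand side of (2.1) is the trace of $X_1\otimes\dots\otimes X_{d+1}$ composed with the antisymmetrizer on $(\mathbb C^d)^{\otimes(d+1)}$. The antisymmetrizer is zero, which gives (a).

By the Cayley–Hamilton theorem and Newton's formulas, $X^d$ is a linear combination of terms $\operatorname{tr}(X^{j_1})\cdots\operatorname{tr}(X^{j_q})X^{j_0}$ of total degree $d$, with $q\ge1$ and $j_1,\dots,j_q\ge1$. After polarization,
$$h(Y_1,\dots,Y_d)=\sum_{\sigma\in S_d}Y_{\sigma(1)}\cdots Y_{\sigma(d)}$$
becomes a combination of multilinear expressions of the form (2.2).

The Nagata–Higman theorem [13] states that a non-unital algebra over $\mathbb Q$ satisfying $x^d=0$ also satisfies $x_1\cdots x_{2^d-1}=0$. Hence, in the free algebra, $x_1\cdots x_\kappa$ is a linear combination of elements $u\,h(v_1,\dots,v_d)\,u'$, where $u,u'$ are words and $v_1,\dots,v_d$ are nonempty words. By homogeneity we may keep only the terms in which every $x_i$ occurs once. Substituting the expression for $h$ gives (b). $\square$

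In Sections 3–5, the letter $C$ denotes positive constants depending only on $d,k,r$.

## 3. Concentration for polynomials in many variables

**Lemma 3.1.** *Let $Q\not\equiv0$ be a Laurent polynomial of degree at most $r$ on $\mathbb T^N$, with values in a finite-dimensional normed space, and let $f=\log\|Q\|$. Then*
$$\mathbb E\,e^{s(f-\mathbb Ef)}\le \exp(512\,r^2s^2N)\qquad\text{for }|s|\le \frac1{8r}.\tag{3.1}$$

*Proof.* Suppose first that $N=1$. Let $\mu=\max_{\mathbb T}\|Q\|$ and $g=\log\mu-f\ge0$. Choose a linear functional $\varphi$ of norm one with $\max_{\mathbb T}|\varphi(Q)|=\mu$, and factor
$$z^r\varphi(Q(z))=c\prod_{i=1}^q(z-\rho_i\zeta_i),\qquad q\le2r,\quad\rho_i\ge0,\quad|\zeta_i|=1.$$
Then $\mu\le|c|\prod(1+\rho_i)$. For $z,\zeta\in\mathbb T$ we have
$$|z-\rho\zeta|^2=(1-\rho)^2+\rho|z-\zeta|^2\ge\tfrac14(1+\rho)^2|z-\zeta|^2 .$$
Therefore $e^{g(z)}\le\prod_i 2/|z-\zeta_i|$. Hölder's inequality gives
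$$\mathbb E\,e^{g/(4r)}\le\Big(\frac1{2\pi}\int_0^{2\pi}|\sin(\theta/2)|^{-1/2}\,d\theta\Big)^{q/(2r)}\le2 .$$

Put $\xi=f-\mathbb Ef=\mathbb Eg-g$. Since $|\xi|\le g+\mathbb Eg$, Jensen's inequality yields $\mathbb E\,e^{|\xi|/(4r)}\le4$. Moreover, $\xi^2\le(16r)^2e^{|\xi|/(8r)}$. Thus, for $|s|\le1/(8r)$,
$$\mathbb E\,e^{s\xi}\le1+\frac{s^2}2\,\mathbb E\big(\xi^2e^{|s\xi|}\big)\le1+512\,r^2s^2 .$$

For general $N$, let $\mathcal F_j$ be the $\sigma$-algebra generated by the first $j$ variables, and let $\mathbb E_j$ denote integration in the $j$-th variable alone. The martingale differences of $f$ are
$$D_j=\mathbb E(f\mid\mathcal F_j)-\mathbb E(f\mid\mathcal F_{j-1})=\mathbb E(f-\mathbb E_jf\mid\mathcal F_j).$$
For almost all values of the other variables, $Q$ is a nonzero polynomial in the $j$-th one. The conditional Jensen inequality and the case $N=1$ give
$$\mathbb E(e^{sD_j}\mid\mathcal F_{j-1})\le\mathbb E\big(e^{s(f-\mathbb E_jf)}\mid\mathcal F_{j-1}\big)\le e^{512r^2s^2}.$$
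Successive conditioning proves (3.1). $\square$

Taking $s=\pm1/(8r\sqrt N)$ in (3.1), we obtain
$$\mathbb E|f-\mathbb Ef|\le C\sqrt N,\qquad \mathbb E|f-\mathbb Ef|^4\le CN^2.\tag{3.2}$$

**Corollary 3.2.** *If $Q_1,\dots,Q_M$ are Laurent polynomials of degree at most $r$ on $\mathbb T^N$, with values in the same finite-dimensional normed space, then*
$$\mathbb E\log\|Q_1+\dots+Q_M\|\le\max_i\mathbb E\log\|Q_i\|+CM\sqrt N .$$

*Proof.* Discard the polynomials that vanish identically and put $f_i=\log\|Q_i\|$. Then
$$\log\Big\|\sum_i Q_i\Big\|\le\log M+\max_i\mathbb Ef_i+\sum_i|f_i-\mathbb Ef_i|,$$
and (3.2) applies. $\square$

## 4. Uniform convergence to the Lyapunov exponent

Fix $T\in\mathcal P(d,k,r)$ and write $\lambda=\lambda(T)$. We first show that traces give lower bounds for $\lambda$.

**Proposition 4.1.** *For every $n\ge1$,*
$$\beta_n\le n\lambda+C\sqrt n.\tag{4.1}$$

*Proof.* We may assume that $\beta_n>-\infty$. Apply (2.1) to the matrices $X_i=T_{[(i-1)n+1,\,in]}$, $1\le i\le d+1$. The identity expresses $\prod_i\operatorname{tr}X_i$ as a signed sum of the terms with $\sigma\ne1$.

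Each term is a Laurent polynomial of degree at most $r$ in $k(d+1)n$ variables. If $\sigma$ has cycle lengths $q_1,\dots,q_l$, then by Remark 2.1 the expected logarithm of the modulus of its term is $\sum_i\beta_{q_in}$. By Corollary 3.2, there is a permutation $\sigma\ne1$ for which
$$\sum_{i=1}^l(\beta_{q_in}-q_i\beta_n)\ge-C\sqrt n .$$
Fixed points contribute zero to this sum, and $\sigma$ has a longer cycle. Hence there is an integer $q$ with $2\le q\le d+1$ and
$$\frac{\beta_{qn}}{qn}\ge\frac{\beta_n}n-\frac C{\sqrt n}.$$

Repeating the argument, we obtain integers $n_j\ge2^jn$ such that
$$\frac{\beta_{n_j}}{n_j}\ge\frac{\beta_n}n-\frac C{\sqrt n}\sum_{i\ge0}2^{-i/2}.$$
Since $\beta_{n_j}\le\alpha_{n_j}+\log d$, letting $j\to\infty$ proves (4.1). $\square$

**Remark 4.2.** If $\lambda=-\infty$, then (4.1) shows that $\operatorname{tr}T_n\equiv0$ for all $n\ge1$. Lemma 2.2(b) then gives $T_\kappa\equiv0$.

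The second trace identity transfers (4.1) from traces to norms.

**Proposition 4.3.** *Suppose that $\|T\|_\infty\le1$, and let $\Lambda$ be a real number with $\lambda\le\Lambda\le0$. Then*
$$\alpha_n\le n\Lambda+\kappa|\Lambda|+C\sqrt n\qquad\text{for all }n\ge0.\tag{4.2}$$

*Proof.* Put $\gamma_n=\alpha_n-n\Lambda$. Since $\alpha_n\le0$, we have $\gamma_n\le\kappa|\Lambda|$ for $0\le n<\kappa$.

Let $n\ge\kappa$. Divide $[1,n]$ into $\kappa$ consecutive intervals $J_i$, each of length at least $n/(2\kappa)$, and apply Lemma 2.2(b) to $X_i=T_{J_i}$. Every expression (2.2) is a Laurent polynomial of degree at most $r$ in $kn$ variables. Let $n_i$ be the number of factors $T(\omega_j)$ in $w_i$. By Remark 2.1 and Proposition 4.1, the expected logarithm of the norm of this expression is
$$\beta_{n_1}+\dots+\beta_{n_q}+\alpha_{n_0}\le n\Lambda+\gamma_{n_0}+C\sqrt n .$$
As $w_1$ is nonempty, $n_0\le\theta n$, where $\theta=1-1/(2\kappa)$. Corollary 3.2 now yields
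$$\gamma_n\le\max_{0\le n_0\le\theta n}\gamma_{n_0}+C\sqrt n .$$
By induction, $\gamma_n\le\kappa|\Lambda|+C\sqrt n/(1-\sqrt\theta)$. $\square$

## 5. Continuity properties of the Lyapunov exponent

We need a version of (4.2) that holds simultaneously for all families of disjoint intervals.

**Lemma 5.1.** *Let $T$ and $\Lambda$ be as in Proposition 4.3, and let $n=2^q$. There are a constant $C_1=C_1(d,k,r)$ and a random variable $Z\ge0$ with $\mathbb EZ\le C\sqrt n$ that have the following property. Put*
$$b=C_1\big(\sqrt n+(q+1)|\Lambda|\big).$$
*Then, for all pairwise disjoint intervals $J_1,\dots,J_l\subset[1,n]$,*
$$\sum_{i=1}^l\log\|T_{J_i}\|\le\Lambda\sum_{i=1}^l|J_i|+lb+Z.\tag{5.1}$$

*Proof.* For $0\le h\le q$, consider the $2^h$ dyadic subintervals $J$ of $[1,n]$ of length $2^{-h}n$. Put
$$y_h=2^{-h/6}\sqrt n,\qquad Z_J=\big(\log\|T_J\|-\alpha_{|J|}-y_h\big)^+,$$
with $Z_J=0$ if $T_J\equiv0$. The inequality $(x-y)^+\le x^4/y^3$, valid for $y>0$, and (3.2) give
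$$\mathbb EZ_J\le C|J|^2y_h^{-3}=C\,2^{-3h/2}\sqrt n .$$
Thus the sum $Z$ of all the $Z_J$ satisfies $\mathbb EZ\le C\sqrt n$.

Since $\sqrt{|J|}\le y_h$, inequality (4.2) implies
$$\log\|T_J\|\le|J|\Lambda+\kappa|\Lambda|+Cy_h+Z_J.\tag{5.2}$$
Every subinterval of $[1,n]$ is a disjoint union of dyadic intervals, at most two of each length. Decompose each $J_i$ in this way, use submultiplicativity of the norm, and add the inequalities (5.2). No dyadic interval occurs twice, and $\sum_h y_h\le C\sqrt n$. This gives (5.1). $\square$

*Proof of Theorem 1.2.* Let $L=\log(1/\delta)$. Both $e^{\lambda(T)}$ and $e^{\lambda(T')}$ lie in $[0,1]$, so we may assume that $L$ exceeds a large constant depending on $d,k,r$. Put
$$\Lambda=\max\{\lambda(T),-\log L\},$$
and let $n$ be the largest power of two with $C_1\sqrt n\le L/4$. Then $n\ge L^2/(32C_1^2)$. In the notation of Lemma 5.1, for large $L$ we have
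$$b+|\Lambda|\le L/4+C\log^2L\le L/2,\qquad ne^{-L/2}\le1.\tag{5.3}$$

Expand the product $T'_n$ by writing $T'=T+(T'-T)$ in every factor. The terms are indexed by the sets $F\subset[1,n]$ of positions at which $T'-T$ is chosen. The complement of $F$ consists of at most $|F|+1$ intervals. By (5.1) and (5.3),
$$\begin{aligned}
\|T'_n\|&\le\sum_F\delta^{|F|}\exp\big((n-|F|)\Lambda+(|F|+1)b+Z\big)\\
&=e^{n\Lambda+b+Z}\big(1+\delta e^{b+|\Lambda|}\big)^n\le e^{n\Lambda+L/2+Z+1}.
\end{aligned}$$
Consequently,
$$\lambda(T')\le\frac1n\,\mathbb E\log\|T'_n\|\le\Lambda+\frac CL .$$
Since $e^\Lambda\le\min\{1,\,e^{\lambda(T)}+1/L\}$, we obtain $e^{\lambda(T')}\le e^{\lambda(T)}+C/L$. Interchanging $T$ and $T'$ completes the proof. $\square$

## 6. Description of the determinant by a transfer matrix

We begin with matrices of the form
$$B=X+Yt,\tag{6.1}$$
where $X$ and $Y$ are $p\times p$ matrix Laurent polynomials in $a_1,\dots,a_k$. Thus
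$$(B_\omega u)_j=X(\omega_j)u_j+Y(\omega_j)u_{j+1}.$$
Neither $X$ nor $Y$ is assumed invertible, so the transfer matrix will be built from minors.

For $I,J\subset\{1,\dots,p\}$ with $|I|+|J|=p$, let $c_{IJ}$ be the determinant formed by the columns $I$ of $X$ followed by the columns $J$ of $Y$. Put $c_{IJ}=0$ for all other pairs. Let $e_I$ be the standard basis of the exterior algebra of $\mathbb C^p$, and define $2^p\times2^p$ matrices $W_K$ by
$$e_J\wedge e_I=\sum_KW_K(J,I)\,e_K .$$
Each row and each column of $W_K$ has at most one nonzero entry, which is $\pm1$. Hence $\|W_K\|\le1$. The matrix $W=W_{\{1,\dots,p\}}$ is unitary. We set
$$T=cW.\tag{6.2}$$

The next proposition is a form of the Thouless formula; compare [7]. Its last assertion is also contained in the positivity theorem of Wang, Wang and Yang [24].

**Proposition 6.1.** *For $B$ and $T$ as in (6.1) and (6.2), we have $\Delta(B)=e^{\lambda(T)}$. If $B$ is injective, then $\Delta(B)>0$.*

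*Proof.* Multiplying $B$ by $s>0$ multiplies both $\Delta(B)$ and $T$ by $s^p$. We may therefore assume that $\|T\|_\infty\le1$.

Let $H=BB^*$, and let $H_n$ be the compression of $H_\omega$ to the sites $1,\dots,n$. Since $H_\omega$ is a band matrix, $n^{-1}\mathbb E\operatorname{tr}H_n^l$ converges to the canonical trace of $H^l$ for every $l$. By polynomial approximation, for $\varepsilon>0$,
$$\frac1n\,\mathbb E\log\det(H_n+\varepsilon)\longrightarrow\log\Delta(H+\varepsilon).$$
By Fischer's inequality, the sequence $\mathbb E\log\det(H_n+\varepsilon)$ is subadditive, so the limit is an infimum. Taking also the infimum over $\varepsilon$, we get
$$\log\Delta(B)=\inf_{n\ge1}\frac1{2n}\,\mathbb E\log\det H_n.\tag{6.3}$$

The matrix $H_n$ is the Gram matrix of the $np$ rows of $B_\omega$ at the sites $1,\dots,n$. Hence $\det H_n=\|\rho_1\wedge\dots\wedge\rho_n\|^2$, where
$$\rho_j=\sum_{I,J}c_{IJ}(\omega_j)\,e^{(j)}_I\wedge e^{(j+1)}_J$$
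is the exterior product of the $p$ rows at the site $j$. The superscripts indicate the site. The coefficient of $e^{(1)}_{K_1}\wedge\dots\wedge e^{(n+1)}_{K_{n+1}}$ in $\rho_1\wedge\dots\wedge\rho_n$ is the $(K_1,K_{n+1})$ entry of
$$c(\omega_1)\,W_{K_2}\,c(\omega_2)\cdots W_{K_n}\,c(\omega_n).\tag{6.4}$$
If $K_2=\dots=K_n=\{1,\dots,p\}$, this matrix is $T_nW^{-1}$. Thus $\det H_n\ge\|T_n\|^2$, and (6.3) gives $\log\Delta(B)\ge\lambda(T)$.

For any nonzero coefficient we have $\sum_j|K_j|=np$, so at most $p$ of the sets $K_j$ are proper subsets of $\{1,\dots,p\}$. The norm of (6.4) is then at most $\prod_i\|T_{J_i}\|$ for a partition of $[1,n]$ into at most $p+1$ intervals $J_i$. Therefore
$$\det H_n\le\binom{(n+1)p}{p}\max\prod_i\|T_{J_i}\|^2,\tag{6.5}$$
where the maximum is over such partitions. Let $n\to\infty$ through powers of two. By Lemma 5.1, (6.3) and (6.5), we have $\log\Delta(B)\le\Lambda$ for every real $\Lambda$ with $\lambda(T)\le\Lambda\le0$. This proves the formula.

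Finally, suppose that $\Delta(B)=0$. Then $T_\kappa\equiv0$ by Remark 4.2, and (6.5) shows that $\det H_n\equiv0$ for $n=(p+1)\kappa$. Hence $B^*_\omega$ has a nontrivial kernel for every $\omega$. It follows that $B^*$, and therefore $B$, is not injective. $\square$

*Proof of (1.1).* We use the standard linearization trick. Enlarge $S$ to a ball for the generators $a_i^{\pm1},t^{\pm1}$. For $g\in S\setminus\{1\}$, fix a factorization $g=s_gg'$, where $s_g$ is a generator and $g'$ is shorter than $g$. Write $A=\sum_{g\in S}A_g\,g$ with $A_g\in\mathbb C^{m\times m}$.

Define a block matrix $\widetilde B$, acting on families $(u_g)_{g\in S}$ of vectors in $\ell^2(G)^m$, by
$$(\widetilde Bu)_1=\sum_{g\in S}A_gu_g,\qquad(\widetilde Bu)_g=u_g-s_gu_{g'}\quad(g\ne1).$$
Let $U$ have the same block rows for $g\ne1$, and let $(Uu)_1=u_1$. When $S$ is ordered by word length, $U$ is triangular with identity diagonal. The first block column of $U^{-1}$ is $(gI_m)_{g\in S}$. Hence
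$$\widetilde BU^{-1}=\begin{pmatrix}A&*\\0&I\end{pmatrix}.$$

Multiply by $t$ those block rows of $\widetilde B$ for which $s_g=t^{-1}$. We obtain a matrix $B$ of the form (6.1), with $p=m|S|$ and $\Delta(B)=\Delta(A)$. The corresponding matrix $T\in\mathcal P(2^p,k,p)$ depends polynomially on the entries of the $A_g$.

Let $T'$ correspond to $A'$ in the same way. The coefficients of a matrix over $\mathbb CG$ are bounded by its norm, so there is a constant $M=M(k,m,S)$ with
$$\|T\|_\infty,\ \|T'\|_\infty\le M,\qquad\|T-T'\|_\infty\le M\|A-A'\|.$$
Now (1.1) follows from Proposition 6.1 and Theorem 1.2, applied to $T/M$ and $T'/M$. $\square$

**Remark 6.2.** In this construction $B$ is injective if and only if $A$ is. Thus $\Delta(A)>0$ for every injective square matrix $A$ over $\mathbb C[\mathbb Z^k\wr\mathbb Z]$.

**Corollary 6.3.** *Suppose that $G$ has a subgroup of finite index of the form $V\rtimes\mathbb Z$, where $V$ is a torsion-free $\mathbb Z[t,t^{-1}]$-module. Then $\Delta$ is continuous on the $m\times m$ matrices over $\mathbb CG$ with any fixed finite support.*

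*Proof.* Restriction to a subgroup of index $q$ is linear in the matrix and raises the determinant to the power $q$. We may therefore assume that $G=V\rtimes\mathbb Z$. A finite subset of $G$ lies in $V_0\rtimes\mathbb Z$ for a finitely generated submodule $V_0$. Being torsion-free, $V_0$ embeds in some $\mathbb Z[t,t^{-1}]^k$, and so $V_0\rtimes\mathbb Z$ embeds in $\mathbb Z^k\wr\mathbb Z$. Inclusions of groups preserve the determinant, and (1.1) applies. $\square$

## 7. Sharpness of the results

We complete the proof of Theorem 1.1 with the transfer matrix of the random field Ising chain, studied by Derrida and Hilhorst [8]. Let $k=1$, $a=a_1$ and $0\le\delta\le1/4$, and put
$$f=\Big(1+\frac a2\Big)\Big(1+\frac{a^{-1}}2\Big),\qquad M^\delta=\begin{pmatrix}f&\delta\\ \delta&1\end{pmatrix},\qquad A_\delta=I-M^\delta t .$$
Then $\|A_\delta\|\le4$ and $\|A_\delta-A_0\|=\delta$. After division by $4$, the next proposition gives the last assertion of Theorem 1.1.

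**Proposition 7.1.** *We have $\Delta(A_0)=1$. There is $c>0$ such that $\log\Delta(A_\delta)\ge c/\log(1/\delta)$ for all sufficiently small $\delta>0$.*

*Proof.* The random variables $\log f(\omega_j)=2\log|1+\omega_j/2|$ are independent, bounded, nonconstant and of mean zero. Let $s_n$ be the sum of the first $n$ of them.

Apply (6.3) to $B=A_\delta$. The rows at the sites $1,\dots,n$ form a matrix $(U\ \ {-y})$, where $U$ is triangular with unit diagonal and $U^{-1}y$ is the block column with entries $M^\delta_{[j,n]}$. Hence
$$\det H_n=\det\Big(I_2+\sum_{j=1}^n\big(M^\delta_{[j,n]}\big)^*M^\delta_{[j,n]}\Big).\tag{7.1}$$
For $\delta=0$, this has the same distribution as $(n+1)(1+\sum_{j=1}^ne^{2s_j})$. Since $\mathbb E\max_{j\le n}|s_j|=O(\sqrt n)$, we get $\Delta(A_0)=1$.

In general, (7.1) gives $\det H_n\ge\|M^\delta_{[1,n]}\|^2$, so $\log\Delta(A_\delta)\ge\lambda(M^\delta)$. The entries of $M^\delta$ are nonnegative. Therefore the norm of a product is at least the product of the entries along any path in the index set $\{1,2\}$.

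Divide the time axis into blocks of length $n$. In each block, use the first step to go to state $1$ if the sum of $\log f$ over the remaining $n-1$ steps is positive, and to state $2$ otherwise. Stay in that state until the end of the block. Every entry of $M^\delta$ is at least $\delta$, so with $L=\log(1/\delta)$ we obtain
$$\lambda(M^\delta)\ge\frac{\mathbb E\,s_{n-1}^+-L}{n}.$$
By the central limit theorem, $\mathbb E\,s_{n-1}^+\ge c_0\sqrt n$ for some $c_0>0$ and all large $n$. The choice $n=\lceil(2L/c_0)^2\rceil$ gives $\lambda(M^\delta)\ge c/L$. $\square$

The absence of torsion is also necessary. The argument for this is well known and uses the operators of Dicks and Schick [9].

**Corollary 7.2.** *Let $K$ be an abelian group. The determinant is continuous on all spaces of square matrices over $\mathbb C[K\wr\mathbb Z]$ with fixed size and finite support if and only if $K$ is torsion-free.*

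*Proof.* If $K$ is torsion-free, Corollary 6.3 applies. Otherwise, let $e\in\mathbb CK$ be the average over a finite subgroup of order $q\ge2$, and let $H=et+t^{-1}e$. Then $H$ is the adjacency operator of bond percolation on $\mathbb Z$ with parameter $1/q$. Its eigenvalues $2\cos(\pi j/(n+1))$, $1\le j\le n$, are dense in $[-2,2]$, and $\Delta(H-x)=0$ at each of them. On the other hand, Fubini's theorem gives $\int_{-2}^2\log\Delta(H-x)\,dx>-\infty$. Thus $x\mapsto\Delta(H-x)$ is not continuous. $\square$

## 8. Appendix: Application to spectral measures

The measure $\nu_A$ is defined for rectangular matrices as well.

**Theorem 8.1.** *For every matrix $A$ over $\mathbb C[\mathbb Z^k\wr\mathbb Z]$ there is a constant $C_A$ such that*
$$\nu_A((0,\varepsilon])\le\frac{C_A}{\log^2(1/\varepsilon)},\qquad0<\varepsilon\le\frac12 .$$
*For the matrix $A_0$ of Section 7, the left-hand side is not $o(\log^{-2}(1/\varepsilon))$.*

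*Proof.* Suppose first that $A$ is square and injective. By scaling we may assume that $\|A\|\le1/2$. Put $H=A^*A$. Then $\Delta(H)>0$ by Remark 6.2, and (1.1) gives
$$\nu_A([0,\varepsilon])\log\frac1\varepsilon\le\int\log\Big(1+\frac\varepsilon{x^2}\Big)\,d\nu_A(x)=\log\frac{\Delta(H+\varepsilon)}{\Delta(H)}\le\frac{C_A}{\log(1/\varepsilon)} .$$

Now let $A\neq0$ be arbitrary. The group is torsion-free and elementary amenable. By Linnell's theorem [16], its group algebra lies in a division ring of affiliated operators. Hence $\nu_A((0,\infty))$ is an integer $\rho$, and $A$ has an injective $\rho\times\rho$ submatrix $A'$. By the minimax principle, $\nu_{A'}((\varepsilon,\infty))\le\nu_A((\varepsilon,\infty))$. Thus $\nu_A((0,\varepsilon])\le\nu_{A'}((0,\varepsilon])$, and the first case applies.

Finally, suppose that $\nu_{A_0}([0,x])=o(\log^{-2}(1/x))$ as $x\to0$. Recall that $\Delta(A_0)=1$, so $\nu_{A_0}$ has no atom at $0$. Integration by parts gives
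$$\begin{aligned}
\log\Delta(A_0^*A_0+\delta)&=\int_0^\infty\frac{2\delta\,\nu_{A_0}([0,x])}{x(x^2+\delta)}\,dx\\
&\le2\int_0^{\delta^{1/4}}\nu_{A_0}([0,x])\,\frac{dx}x+2\sqrt\delta=o\Big(\frac1{\log(1/\delta)}\Big).
\end{aligned}$$
Since $\|A_\delta-A_0\|=\delta$, we have $A_\delta^*A_\delta\le(1+\delta)(A_0^*A_0+\delta)$. Therefore $\log\Delta(A_\delta)\le o(1/\log(1/\delta))$, which contradicts Proposition 7.1. $\square$

## References

[1] A. Avila, A. Eskin and M. Viana, *Continuity of the Lyapunov exponents of random matrix products*, arXiv:2305.06009.

[2] J. Bochi, *Inequalities for numerical invariants of sets of matrices*, Linear Algebra Appl. **368** (2003), 71–81.

[3] C. Bocker-Neto and M. Viana, *Continuity of Lyapunov exponents for random two-dimensional matrices*, Ergodic Theory Dynam. Systems **37** (2017), 1413–1442.

[4] J. Bourgain, *An approach to Wegner's estimate using subharmonicity*, J. Stat. Phys. **134** (2009), 969–978.

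[5] D. W. Boyd, *Uniform approximation to Mahler's measure in several variables*, Canad. Math. Bull. **41** (1998), 125–128.

[6] W. Craig and B. Simon, *Log Hölder continuity of the integrated density of states for stochastic Jacobi matrices*, Comm. Math. Phys. **90** (1983), 207–218.

[7] C. Deninger, *Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents*, J. Reine Angew. Math. **651** (2011), 165–185.

[8] B. Derrida and H. J. Hilhorst, *Singular behaviour of certain infinite products of random $2\times2$ matrices*, J. Phys. A **16** (1983), 2641–2654.

[9] W. Dicks and T. Schick, *The spectral measure of certain elements of the complex group ring of a wreath product*, Geom. Dedicata **93** (2002), 121–137.

[10] J. Dubois, S. Friedl and W. Lück, *The $L^2$-Alexander torsion of 3-manifolds*, J. Topol. **9** (2016), 889–926.

[11] B. Fuglede and R. V. Kadison, *Determinant theory in finite factors*, Ann. of Math. **55** (1952), 520–530.

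[12] Ł. Grabowski, *Group ring elements with large spectral density*, Math. Ann. **363** (2015), 637–656.

[13] G. Higman, *On a conjecture of Nagata*, Proc. Cambridge Philos. Soc. **52** (1956), 1–4.

[14] M. Kotowski and B. Virág, *Dyson's spike for random Schroedinger operators and Novikov–Shubin invariants of groups*, Comm. Math. Phys. **352** (2017), 905–933.

[15] É. Le Page, *Régularité du plus grand exposant caractéristique des produits de matrices aléatoires indépendantes et applications*, Ann. Inst. H. Poincaré Probab. Statist. **25** (1989), 109–142.

[16] P. A. Linnell, *Division rings and group von Neumann algebras*, Forum Math. **5** (1993), 561–576.

[17] Y. Liu, *Degree of $L^2$-Alexander torsion for 3-manifolds*, Invent. Math. **207** (2017), 981–1030.

[18] W. Lück, *Approximating $L^2$-invariants by their finite-dimensional analogues*, Geom. Funct. Anal. **4** (1994), 455–481.

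[19] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory*, Springer, 2002.

[20] W. Lück, *Twisting $L^2$-invariants with finite-dimensional representations*, J. Topol. Anal. **10** (2018), 723–816; arXiv:1510.00057.

[21] C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. **19** (1976), 306–381.

[22] Yu. P. Razmyslov, *Trace identities of full matrix algebras over a field of characteristic zero*, Math. USSR-Izv. **8** (1974), 727–760.

[23] E. H. Y. Tall and M. Viana, *Moduli of continuity for the Lyapunov exponents of random $GL(2)$-cocycles*, Trans. Amer. Math. Soc. **373** (2020), 1343–1383.

[24] P. Wang, X. Wang and R. Yang, *Spectral dynamics and Fuglede–Kadison determinants for wreath products*, arXiv:2611.03711.
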